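\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\title{\bf The shape of the implied volatility smile in L\'evy and Heston-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine the shape of the implied volatility smile when the log-price is infinitely divisible and its L\'evy density is log-convex on each half-line. If there are jumps of both signs, the smile is strictly decreasing up to a unique minimum and strictly increasing afterwards. If the jumps have one sign, it is strictly monotone. This covers the variance gamma, normal inverse Gaussian, CGMY, Meixner and Kou models at every maturity. Using the affine property, we show that it also covers the classical and rough Heston models, for every correlation in $(-1,1)$ and without the Feller condition. None of these models can therefore produce a W-shaped smile. The proof is a maximum principle in which the jump intensities play the role of time. We also show that log-convexity cannot be replaced by monotonicity of any finite order.
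\end{abstract}

\section{Introduction}

Option prices are quoted through their Black--Scholes implied volatility, and a pricing model is judged to a large extent by the smiles it can generate. In the Heston model \cite{H}, in its rough version \cite{ER} and in the usual infinite activity L\'evy models \cite{CT}, the smile is computed numerically, and the familiar pictures show a single trough. Market smiles do not always look like this. Before scheduled events such as earnings announcements, they can have two troughs separated by a local maximum, and they are then called W-shaped \cite{GP,KR}.

This raises the question of whether the single trough is a property of the models, or only of the parameters which have been tried. To our knowledge, the question has remained open both for the correlated Heston model and for the standard L\'evy models with general parameters.

The difficulty is that the smile is obtained from the characteristic function by two inversions, neither of which is explicit. Moreover, the obvious features of the density do not decide the matter: a unimodal density can produce an oscillating smile, and a bimodal one need not produce a W \cite{GP}.

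The closest earlier result is the theorem of E. Renault and N. Touzi \cite{RT} (see also \cite{AL}). When the volatility is independent of the noise which drives the asset, the smile is symmetric in log-moneyness and increases away from the money. Their argument rests on this symmetry, which also locates the minimum, and it does not apply to skewed smiles. The analogous question for the local volatility of uncorrelated models has recently been studied by V. Lucic \cite{Lu}. For skewed smiles there are precise asymptotic results, at extreme strikes \cite{Lee}, at short maturities \cite{FJ,MT} and at long maturities \cite{GJ}. They do not exclude a local maximum at a given maturity.

A non-asymptotic approach is due to P. Glasserman and D. Pirjol \cite{GP}. They bound the number of times the smile crosses a level by the number of times the density crosses a lognormal one, and they deduce that a mixture of two lognormal laws cannot give a W. In contrast, M. Keller-Ressel \cite{KR} proved that a mixture of two variance gamma laws can. To apply the method of \cite{GP}, one has to count the intersections of two densities, which is difficult when only the characteristic function is available.

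Our purpose is to answer the question by a criterion which is read directly on the L\'evy measure of the log-price, and which requires neither symmetry nor smoothness of the law. In Section 2, we fix the notations and state the results. Section 3 contains the proof of the criterion. It combines Ehrhard's inequality \cite{E}, which handles jumps of one sign, with a maximum principle for jumps of both signs. In Section 4, we check the criterion for Heston-type models, by showing that the associated Riccati--Volterra equation leaves a disc of the upper half-plane invariant.

\tableofcontents

\section{Notations and main results}

\subsection{The implied volatility}

We fix a maturity $T>0$ and denote by $X$ the logarithm of the ratio of the terminal price to the forward price. Thus $X$ is a real random variable with $\E e^X=1$. We write $\mu$ for its law, $F$ for its distribution function and $I=\{k\in\R:\P(X<k)>0,\ \P(X>k)>0\}$. For a log-moneyness $k\in\R$, we set
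\[
A(k)=\P(X>k),\qquad B(k)=\E\big[e^{X-k};X\le k\big],\qquad u(k)=A(k)+B(k)=\E\min(1,e^{X-k}).
\]
The normalized call price is $1-e^ku(k)$. We have $u'=-B$ where $F$ is continuous, and $u''+u'=-p$ where $\mu$ has a continuous density $p$.

Let $\phi$ and $\Phi$ be the standard normal density and distribution function. We need the Black--Scholes formula with two additional parameters. For $a,b,s>0$, let
\begin{equation}\label{U}
U(k;a,b,s)=a\Phi(-\xi)+be^{-k}\Phi(-\eta),\qquad \xi=\frac{k-\log(b/a)}{s}+\frac s2,\qquad \eta=s-\xi .
\end{equation}
As $s$ goes from $0$ to $\infty$, $U$ decreases strictly from $\min(a,be^{-k})$ to $0$. We extend $U$ to $s=0$ by continuity.

\begin{definition}
For $a,b\ge1$, $\Sigma_{a,b}(k)$ is the unique $s\ge0$ such that $U(k;a,b,s)=u(k)$. The smile of $X$ is the function $\Sigma=\Sigma_{1,1}$.
\end{definition}

The usual implied volatility is $\Sigma/\sqrt T$, and $\Sigma(k)>0$ if and only if $k\in I$. The number $\Sigma_{a,b}(k)$ depends continuously on $(k,a,b,u(k))$, and smoothly where it is positive. A function $f$ is \emph{quasi-convex} if $f(k_2)\le\max(f(k_1),f(k_3))$ whenever $k_1<k_2<k_3$. This property is preserved by pointwise limits.

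\subsection{Main results}

\noindent\textbf{Assumption $\HH$.} The variable $X$ is infinitely divisible, $\E e^X=1$, and the L\'evy measure of $X$ has a density $\nu$. Each of the functions $\nu_+(y)=\nu(y)$ and $\nu_-(y)=\nu(-y)$, $y>0$, is either identically zero, or positive and log-convex on $(0,\infty)$.

\medskip
Under this assumption, $\E e^{zX}=e^{\Psi(z)}$ for $0\le\Re z\le1$, where, for some $v\ge0$,
\begin{equation}\label{LK}
\Psi(z)=\frac v2(z^2-z)+\int_\R\big(e^{zy}-1-z(e^y-1)\big)\nu(y)\,dy .
\end{equation}
The functions $e^y\nu_+(y)$ and $\nu_-(y)$ are convex and integrable at infinity, hence nonincreasing. Sums and mixtures of log-convex functions are log-convex. Consequently, $\HH$ is stable under independent sums, and it holds when $\nu_\pm$ are completely monotone.

\begin{theorem}\label{main}
Let $X$ satisfy Assumption $\HH$.
\begin{enumerate}[(i)]
\item If $\nu_+\equiv0$ and $\nu_-\not\equiv0$, then $\Sigma$ is strictly decreasing on $I$.
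\item If $\nu_-\equiv0$ and $\nu_+\not\equiv0$, then $\Sigma$ is strictly increasing on $I$.
\item If $\nu_+\not\equiv0$ and $\nu_-\not\equiv0$, then $I=\R$ and there is $k^*\in\R$ such that $\Sigma$ is strictly decreasing on $(-\infty,k^*]$ and strictly increasing on $[k^*,\infty)$.
\end{enumerate}
\end{theorem}

In case (iii) we say that the smile is \emph{strictly U-shaped}. This is a statement about monotonicity, and we do not claim that $\Sigma$ is convex.

In the Kou, variance gamma and CGMY models, $\nu_\pm(y)$ has the form $Ce^{-My}y^{-1-Y}$, with $-1\le Y<2$. In the normal inverse Gaussian and Meixner models, it has the form $Ce^{My}K_1(\alpha y)/y$ and $Ce^{My}/(y\sinh\alpha y)$ respectively, where $K_1(y)=\int_0^\infty e^{-y\cosh t}\cosh t\,dt$ (see \cite{CT,Sch}). All these functions are log-convex, which gives the following.

\begin{corollary}
In the Kou, variance gamma, CGMY (with $-1\le Y<2$), normal inverse Gaussian and Meixner models with jumps of both signs, the smile is strictly U-shaped for all parameters and all maturities, with or without a Brownian component.
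\end{corollary}

Our second result concerns the Volterra Heston model
\begin{equation}\label{VH}
\begin{cases}
dS_t=S_t\sqrt{V_t}\,d\bar W_t,\qquad S_0=1,\\[2pt]
V_t=V_0+\displaystyle\int_0^tK(t-s)\big(\kappa(\theta-V_s)\,ds+\sigma\sqrt{V_s}\,dW_s\big),
\end{cases}
\end{equation}
where $W$ and $\bar W$ are Brownian motions with correlation $\rho$.

\medskip\noindent\textbf{Assumption $\HH^K$.} The kernel $K$ is completely monotone on $(0,\infty)$ and not identically zero, and $\int_0^hK(t)^2dt=O(h^\varsigma)$ as $h\to0$, for some $\varsigma>0$.

\medskip
The choice $K=1$ gives the Heston model. The choice $K(t)=t^{H-1/2}/\Gamma(H+1/2)$, with $0<H<1/2$, gives the rough Heston model, and sums of exponentials give its multi-factor approximations.

\begin{theorem}\label{heston}
Let $K$ satisfy Assumption $\HH^K$, and let $\kappa,\theta,\sigma,T>0$, $V_0\ge0$ and $\rho\in(-1,1)$. Then $X=\log S_T$ satisfies Assumption $\HH$, with $\nu_+\not\equiv0$ and $\nu_-\not\equiv0$. In particular, its smile is strictly U-shaped.
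\end{theorem}

The same conclusion follows for independent sums of such log-prices and of other variables satisfying $\HH$. Examples are the double Heston model and the Heston model with Kou jumps. Finally, some condition stronger than convexity of $\nu_\pm$ is needed.

\begin{proposition}\label{sharp}
For every $n\ge1$, there is an infinitely divisible $X$ with $\E e^X=1$ such that $(-1)^l\nu_\pm^{(l)}\ge0$ on $(0,\infty)$ for $0\le l\le n$, and whose smile crosses some level at least four times.
\end{proposition}

\subsection{Heuristics}

Start from a Gaussian law and increase the intensities of the positive and of the negative jumps. When a local maximum is about to appear, the smile has a degenerate critical point. One would like to show that removing some jumps at this moment makes the smile concave near that point, so that the local maximum was already there.

The effect of the jumps is nonlocal, and we can determine its sign only when the critical point is a \emph{global} minimum. The parameters $a$ and $b$ are introduced to force this. They represent infinitely large negative and positive jumps, that is, a mass at zero and a loss of martingale mass, whose effects on the wings were studied in \cite{DHJ} and \cite{JK}. Increasing $a$ tilts the smile one way, and increasing $b$ tilts it the other way. Hence, if all the functions $\Sigma_{a,b}$ are quasi-convex, a critical point cannot be an inflection point. We therefore prove that the whole family is quasi-convex.

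\section{Log-convex L\'evy densities and the shape of the smile}

\subsection{Critical points and duality}

We denote by
\[
R(x)=\frac{\Phi(-x)}{\phi(x)}=\int_0^\infty e^{-xy-y^2/2}\,dy
\]
the Mills ratio. It is a decreasing bijection from $\R$ onto $(0,\infty)$, with $R'=xR-1$ and $R''=R+xR'>0$. With the notations of \eqref{U}, let $J=a\phi(\xi)=be^{-k}\phi(\eta)$. Direct differentiation gives
\begin{equation}\label{greeks}
a\partial_aU=JR(\xi),\qquad b\partial_bU=-\partial_kU=JR(\eta),\qquad \partial_sU=-J,\qquad (\partial_k^2+\partial_k)U=-J/s .
\end{equation}
Moreover, $U(k)=\int\min(1,e^{x-k})g(x)\,dx$, where $g=J/s$ is $a$ times a normal density with variance $s^2$.

\begin{lemma}\label{mills}
The function $xR(x)$ is strictly increasing and tends to $1$ at $+\infty$. The function $c=-R''/R'$ is positive, and
\[
r^2-c(x)r+1>0\qquad\text{whenever } r\ge-x .
\]
\end{lemma}

\begin{proof}
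The first assertion follows from $(xR)'=R''$ and $1-xR=-R'\to0$. Since $-R'$ is a Laplace transform, it is log-convex, so $c$ is nonincreasing. For $x<0$ we have $-R'=1+|x|R>|x|R$, hence $c(x)=|x|-R/R'<|x|+1/|x|$. If $x\ge-1$, then $c(x)\le c(-1)<2$ and the polynomial has no real root. If $x<-1$ and $r\ge|x|$, then $r+1/r\ge|x|+1/|x|>c(x)$.
\end{proof}

We will use the classical put-call duality (see \cite{CL}). Let $X^*$ have the law of $-X$ under the probability $e^X\,d\P$. Then
\begin{equation}\label{dual}
u^*(k)=e^{-k}u(-k),\qquad \Sigma^*_{a,b}(k)=\Sigma_{b,a}(-k).
\end{equation}
If $X$ satisfies $\HH$, so does $X^*$, with the same $v$ and with $\nu^*(y)=e^{-y}\nu(-y)$. The duality thus exchanges the two signs of jumps, as well as $a$ with $b$ and $\xi$ with $\eta$.

The next lemma describes the pairs $(a,b)$ for which a given $k$ is a critical point. For $a=b=1$, the formula for the second derivative can be found in \cite{GP,KR}. Let $k\in I$, and assume that $\mu$ has a continuous positive density $p$ near $k$. For $j>0$, define
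\begin{equation}\label{curve}
\xi_j=R^{-1}\Big(\frac{A(k)}j\Big),\quad \eta_j=R^{-1}\Big(\frac{B(k)}j\Big),\quad
a_j=\frac{A(k)}{\Phi(-\xi_j)},\quad b_j=\frac{e^kB(k)}{\Phi(-\eta_j)},
\end{equation}
and
\begin{equation}\label{Theta}
\Theta(k,j)=\frac{p(k)(\xi_j+\eta_j)}{j}=\frac{p(k)}{A(k)}\,\xi_jR(\xi_j)+\frac{p(k)}{B(k)}\,\eta_jR(\eta_j).
\end{equation}
The functions $a_j$, $b_j$ and $\Theta(k,j)$ are continuous and strictly increasing in $j$. Both $a_j$ and $b_j$ start below $1$ and tend to infinity.

\begin{lemma}\label{critical}
Let $a,b>1$. Then $\Sigma_{a,b}'(k)=0$ if and only if $(a,b)=(a_j,b_j)$ for some $j>0$. In this case,
\[
\Sigma_{a,b}(k)\,\Sigma_{a,b}''(k)=\Theta(k,j)-1 .
\]
\end{lemma}

\begin{proof}
Let $\xi,\eta,J$ be evaluated at $s=\Sigma_{a,b}(k)$. Differentiating $u=U(\cdot\,;a,b,\Sigma_{a,b})$, we get
\begin{equation}\label{slope}
J\,\Sigma_{a,b}'(k)=B(k)-JR(\eta)=JR(\xi)-A(k).
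\end{equation}
At a critical point, we therefore have $\xi=\xi_J$, $\eta=\eta_J$ and $(a,b)=(a_J,b_J)$. A second differentiation gives $p(k)=J/s+J\Sigma_{a,b}''(k)$, which is the stated formula.

Conversely, let $(a,b)=(a_j,b_j)$, so that $j=a\phi(\xi_j)=be^{-k}\phi(\eta_j)$. The number $s=\xi_j+\eta_j$ is positive, because otherwise $u(k)=j(R(\xi_j)+R(\eta_j))\ge j(R(\xi_j)+R(-\xi_j))=a>1$. The equality $a\phi(\xi_j)=be^{-k}\phi(\eta_j)$ then shows that $\xi_j$ and $\eta_j$ are given by \eqref{U}. Hence $U(k;a,b,s)=u(k)$, and \eqref{slope} gives $\Sigma'_{a,b}(k)=0$.
\end{proof}

\begin{lemma}\label{touch}
Let $a,b\ge1$, and assume that $\Sigma_{a',b'}$ is quasi-convex for all $a'>a$ and $b'>b$. Assume that $u$ is smooth near $k_0$, that $s=\Sigma_{a,b}(k_0)>0$ and that $\Sigma_{a,b}'(k_0)=0$. Then $\Sigma_{a,b}\ge s$ on $\R$.
\end{lemma}

\begin{proof}
By \eqref{greeks}, $a\partial_a\Sigma_{a,b}=R(\xi)$ and $b\partial_b\Sigma_{a,b}=R(\eta)$. Since $k_0$ is critical, the derivatives of these two functions in $k$ at $k_0$ are $R'(\xi)/s<0$ and $-R'(\eta)/s>0$. For small $\delta>0$, the function $\Sigma_{a+\delta,b+\delta^2}$ thus has a negative slope at $k_0$. Being quasi-convex, it is not smaller on $(-\infty,k_0)$ than at $k_0$. Letting $\delta\to0$ gives $\Sigma_{a,b}\ge s$ on $(-\infty,k_0)$. For $k>k_0$, we use $\Sigma_{a+\delta^2,b+\delta}$ in the same way.
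\end{proof}

We also need the following weak form of Lee's moment formula \cite{Lee}.

\begin{lemma}\label{wings}
If $X$ is infinitely divisible and $\nu_+(y)\ge Ce^{-My}$ for large $y$, with $C,M>0$, then $X$ is not bounded above and $\limsup_{k\to+\infty}\Sigma(k)=\infty$. The symmetric statement holds for $\nu_-$ and $k\to-\infty$. Under $\HH$, this applies to $\nu_\pm$ as soon as $\nu_\pm\not\equiv0$.
\end{lemma}

\begin{proof}
By \cite[Theorem 25.3]{Sa}, $\E e^{zX}=\infty$ for large $z$. If $\Sigma\le s$ on $[0,\infty)$, then
\[
(e-1)e^k\,\P(X>k+1)\le\E(e^X-e^k)_+\le\Phi(s/2-k/s),\qquad k\ge0,
\]
so that $\E e^{zX}<\infty$ for every $z>0$, a contradiction. The other side follows by duality. The last assertion holds because $\log\nu_\pm$ lies above a supporting line.
\end{proof}

\subsection{Regular laws and tail estimates}

\begin{definition}
A variable $X$ satisfying $\HH$ is regular if $v>0$, if $\log\nu_\pm$ is Lipschitz on $(0,\infty)$ whenever $\nu_\pm\not\equiv0$, and if $e^{(1+\gamma)y}\nu_+(y)$ and $e^{\gamma y}\nu_-(y)$ are nonincreasing for some $\gamma>0$.
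\end{definition}

Regularity is preserved by duality. Every $X$ satisfying $\HH$ is a weak limit of regular variables. Indeed, it suffices to replace $v$ by $v+1/n$ and $\nu_\pm(y)$ by $e^{-y/n}\nu_\pm(y+1/n)\le\nu_\pm(y)$, and to use dominated convergence in \eqref{LK}.

For $\tau=(\tau_+,\tau_-)\in[0,1]^2$, let $X^\tau$ be defined by \eqref{LK} with $\nu_\pm$ replaced by $\tau_\pm\nu_\pm$. The associated objects carry the superscript $\tau$. If $X$ is regular, $X^\tau$ is the sum of a nondegenerate Gaussian variable and an independent compound Poisson variable. Its density $p^\tau$ is positive, and $p^\tau(k)$ and $u^\tau(k)$ are smooth in $(\tau,k)$ by Fourier inversion.

\begin{lemma}\label{hazard}
If $X$ is regular, there is $x_0$ such that $p^\tau(k)\ge(1+\gamma/2)A^\tau(k)$ for all $k\ge x_0$ and $\tau\in[0,1]^2$.
\end{lemma}

\begin{proof}
It is enough to prove that $(p^\tau)'\le-(1+\gamma/2)p^\tau$ on a half-line $[x_0,\infty)$ which does not depend on $\tau$. This property is preserved by bounded translations and by subtraction of an independent nonnegative variable. We may therefore ignore the drift and the negative jumps, and consider
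\[
q=\sum_{n\ge0}\frac{\tau_+^n}{n!}\,q_n,\qquad q_n=q_0*\nu_+^{*n},
\]
where $q_0$ is the centered normal density with variance $v$. The case $\nu_+\equiv0$ is clear, so we assume $\nu_+\not\equiv0$. For $x>0$,
\[
q_n(x)=x^n\int_{(0,\infty)^n}q_0\Big(x\big(1-\textstyle\sum_i z_i\big)\Big)\prod_i\nu_+(xz_i)\,dz .
\]
We differentiate in $x$, and set $y_i=xz_i$ and $y_0=x-\sum_{i\ge1}y_i$. Applying $x\partial_x$ multiplies the integrand by
\[
n-\frac{y_0^2}{v}+\sum_{i\ge1}y_i(\log\nu_+)'(y_i)\le n-\frac{y_0^2}v-(1+\gamma)(x-y_0)\le n+C-(1+\gamma)x,
\]
with $C=v(1+\gamma)^2/4$. Hence
\[
xq'(x)\le\Big(C-(1+\gamma)x+\frac{\gamma x}4\Big)q(x)+\sum_{n>\gamma x/4}\frac{n\tau_+^n}{n!}\,q_n(x).
\]
Since $q_n\le\|q_0\|_\infty\|\nu_+\|_1^n$, the last sum is at most $\tau_+$ times a function of $x$ alone which decays faster than any exponential. On the other hand, $q\ge\tau_+q_1$, and $q_1(x)$ is bounded below by an exponential for $x\ge1$. The last sum is therefore at most $q(x)$ for large $x$, uniformly in $\tau_+$, and the assertion follows.
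\end{proof}

Let $X$ be regular and $\varepsilon>0$. For each $(\tau,k)$, let $j_\varepsilon$ be the value of $j$ for which $\min(a_j,b_j)=1+\varepsilon$ in \eqref{curve}, computed for $X^\tau$. We set
\[
\Xi_\varepsilon(\tau,k)=\Theta^\tau(k,j_\varepsilon).
\]
This is a continuous function on $[0,1]^2\times\R$. Since $\Theta$ increases with $j$, Lemma \ref{critical} shows that
\begin{equation}\label{criterion}
\Xi_\varepsilon(\tau,\cdot)>1\quad\Longrightarrow\quad \Sigma^\tau_{a,b}\text{ is quasi-convex for all }a,b\ge1+\varepsilon,
\end{equation}
because all critical points of these functions are then strict local minima.

\begin{lemma}\label{compact}
The set $\{(\tau,k):\Xi_\varepsilon(\tau,k)\le1\}$ is compact.
\end{lemma}

\begin{proof}
By duality, it is enough to show that $\Xi_\varepsilon(\tau,k)>1$ for large positive $k$. All the limits below are taken as $k\to+\infty$ and are uniform in $\tau$. Lemma \ref{hazard} gives $A(k)=O(e^{-(1+\gamma/2)k})$. Hence $e^kA\to0$, $e^kB\to1$ and $A/B\to0$.

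At $j=j_\varepsilon$, we have $\Phi(-\xi_j)\le A$, so that $\xi_j\to+\infty$ and $\xi_jR(\xi_j)\to1$. We also have $\Phi(-\eta_j)\le1/(1+\varepsilon)$, so that $\eta_jR(\eta_j)\ge-C_\varepsilon$ for a constant $C_\varepsilon$. By \eqref{Theta},
\[
\Xi_\varepsilon\ge\frac pA\Big(\xi_jR(\xi_j)-C_\varepsilon\frac AB\Big).
\]
The bracket tends to $1$, and $p/A\ge1+\gamma/2$.
\end{proof}

\subsection{One-sided jumps}

Ehrhard's inequality \cite{E} states that, if $Z$ is a standard Gaussian vector, the map $C\mapsto\Phi^{-1}(\P(Z\in C))$ is concave on convex sets with respect to Minkowski combinations. A well-known consequence is that $x\mapsto\Phi^{-1}(\P(f(Z)\le x))$ is concave for every convex function $f$ (see for instance \cite{FMP}).

\begin{lemma}\label{ehrhard}
Let $X$ be non-constant and satisfy $\HH$, with $\nu_+\equiv0$. Then $F$ is continuous on $I$. For every $k\in I$, there is a nondegenerate Gaussian variable $G$ whose distribution function satisfies $F_G\le F$ on $\R$ and $F_G(k)=F(k)$.
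\end{lemma}

\begin{proof}
Assume first that $X$ is regular. Then $-X$ is the weak limit, as $n\to\infty$, of the sum of a Gaussian variable and of $n$ independent copies of a variable $Y\ge0$ such that
\[
\P(Y>y)=\frac1n\int_0^\infty\nu_-(y+x)\,dx,\qquad y\ge0 .
\]
If $\nu_-\not\equiv0$, the function $h(y)=-\log\P(Y>y)$ is concave and strictly increasing to infinity. Its inverse, extended by $0$ on $[0,h(0)]$, is convex and nondecreasing, and it maps a standard exponential variable to a copy of $Y$. A standard exponential variable can be written as $-\log\Phi(Z_1)$, which is a convex function of the standard normal variable $Z_1$. Thus $Y$ is a convex function of $Z_1$.

By the approximation of the previous subsection, it follows that in all cases $-X$ is a weak limit of convex functions of Gaussian vectors. Hence $\zeta=\Phi^{-1}\circ F$ is convex on $I$, first at the continuity points of $F$ and then everywhere by monotonicity. In particular, $F$ is continuous on $I$. Since $X$ is not bounded below, $\zeta(-\infty)=-\infty$, and a supporting line of $\zeta$ at $k$ has a positive slope $1/s'$. We take $F_G(x)=\Phi(\zeta(k)+(x-k)/s')$.
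\end{proof}

\begin{lemma}\label{axis}
If $X$ is regular and $\tau_+\nu_+\equiv0$ or $\tau_-\nu_-\equiv0$, then $\Xi_\varepsilon(\tau,\cdot)>1$.
\end{lemma}

\begin{proof}
By duality, we may assume that $\tau_+\nu_+\equiv0$. We drop the superscript $\tau$ and fix $k$. Let $G$ be given by Lemma \ref{ehrhard}, with standard deviation $s'$, and set $\zeta=\Phi^{-1}(F(k))$ and $j=\phi(\zeta)$. Then $\xi_j=\zeta$ and $a_j=1$. Since $F$ and $F_G$ are tangent at $k$, we have $p(k)=j/s'$. Moreover,
\[
B(k)=F(k)-\int_{-\infty}^ke^{x-k}F(x)\,dx\le\E\big[e^{G-k};G\le k\big]=jR(s'-\zeta).
\]
Hence $\eta_j\ge s'-\zeta$ and $\Theta(k,j)\ge1$. As $a_j=1$, we have $j_\varepsilon>j$, and therefore $\Theta(k,j_\varepsilon)>1$.
\end{proof}

\subsection{Removing jumps at a degenerate minimum}

This subsection contains the main step of the proof. Let $X$ satisfy $\HH$, and define the nonnegative functions
\[
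\Lambda_+(x)=\mathbf 1_{\{x>0\}}\int_x^\infty(e^{y-x}-1)\nu(y)\,dy,\qquad
\Lambda_-(x)=\mathbf 1_{\{x<0\}}\int_{-\infty}^x(1-e^{y-x})\nu(y)\,dy .
\]
Given $\omega_\pm\ge0$ with $\omega_++\omega_-=1$, we write $\Lambda=\omega_+\Lambda_++\omega_-\Lambda_-$. For $\delta\in[0,1]$, the objects associated with $X^\tau$, where $\tau_\pm=1-\delta\omega_\pm$, are denoted by $u_\delta$, $\mu_\delta$ and $\Psi_\delta$.

\begin{lemma}\label{variation}
As $\delta\downarrow0$, $(u_\delta-u)/\delta\to\Lambda*\mu$ in $L^1(e^{k/2}dk)$.
\end{lemma}

\begin{proof}
Let $\Re z=1/2$. We have
\[
\int_\R e^{zk}u_\delta(k)\,dk=\frac{e^{\Psi_\delta(z)}}{z(1-z)},\qquad
\int_0^ye^{zx}(e^{y-x}-1)\,dx=\frac{e^{zy}-1-z(e^y-1)}{z(z-1)}\quad(y\in\R).
\]
The second identity shows that $\Lambda\in L^1(e^{x/2}dx)$ and that $\Psi_\delta(z)=\Psi(z)+\delta z(1-z)\int e^{zx}\Lambda(x)\,dx$. By uniqueness of Fourier transforms, $u_\delta-u=\int_0^\delta\Lambda*\mu_r\,dr$. The finite measures $e^{x/2}\mu_r(dx)$ depend weakly continuously on $r$. Hence $r\mapsto\Lambda*\mu_r$ is continuous in $L^1(e^{k/2}dk)$, which gives the result.
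\end{proof}

\begin{proposition}\label{deform}
Let $X$ satisfy $\HH$, with $\nu_+\not\equiv0$ and $\nu_-\not\equiv0$. Let $a,b\ge1$, and assume that $\Sigma_{a,b}$ attains a global minimum $s>0$ at $k_0$. Assume also one of the following conditions:
\begin{enumerate}
\item[\rm(R)] $X$ is regular and $\Sigma_{a,b}''(k_0)=0$;
\item[\rm(F)] $\Sigma_{a,b}$ is constant in a neighborhood of $k_0$.
\end{enumerate}
Then there are $\tau\in[0,1]^2\setminus\{(1,1)\}$, $a'>a$ and $b'>b$ such that $\Sigma^\tau_{a',b'}$ is not quasi-convex.
\end{proposition}

\begin{proof}
In this proof, $U(k)$, $J(k)$ and $g(k)$ are computed with the fixed parameters $(a,b,s)$, and $\xi$ and $\eta$ denote the values at $k_0$. At the point $k=k_0+st$, these two values become $\xi+t$ and $\eta-t$. Let $D=U-u$. This function is bounded, and it is nonnegative because $\Sigma_{a,b}\ge s$. In case (F), it vanishes near $k_0$. In case (R), the third derivative of $\Sigma_{a,b}$ also vanishes at the minimum $k_0$. So, in both cases,
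\begin{equation}\label{flat}
\Sigma_{a,b}(k_0+st)=s+O(t^4),\qquad D(k_0+st)=O(t^4),\qquad D'(k_0+st)=O(|t|^3).
\end{equation}
We study the functions
\[
H_\pm(t)=\frac{(\Lambda_\pm*\mu)(k_0+st)}{J(k_0+st)} .
\]

\medskip\noindent\textbf{1. The effect of the positive jumps.}
For $y>0$ and $k$ near $k_0$, where $\mu$ has no atom, we have
\[
\int_{(k-y,k)}(e^{x+y-k}-1)\,\mu(dx)=u(k)-u(k-y)-(e^y-1)u'(k).
\]
The same identity holds with $g(x)dx$ and $U$ in place of $\mu$ and $u$. We subtract the two identities and integrate against $\nu_+$. For $k=k_0+st$, we obtain from \eqref{flat}
\begin{equation}\label{split}
\Lambda_+*\mu(k)=\Lambda_+*g(k)+\int_{-\infty}^k\nu_+(k-x)D(x)\,dx+O(|t|^3).
\end{equation}
In case (R), we have used that $e^y\nu_+(y)$ is integrable. In case (F), the remainder is zero, and \eqref{split} shows that $H_+$ is continuous near $0$.

Let $-\ell(y)$ be the right derivative of $\log\nu_+$ at $y$. The function $\ell$ is nonnegative and nonincreasing. In both cases, it is bounded on the set $\{y>0:D(k_0-y)>0\}$, and $\nu_+$ is integrable on this set. By log-convexity,
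\[
\nu_+(y+st)\ge\nu_+(y)e^{-s\ell(y)t}\qquad\text{if } y>0\text{ and }y+st>0 .
\]
We insert this bound in \eqref{split}, with $x=k_0-y$. The range $0<y<s|t|$ contributes $O(|t|^5)$ by \eqref{flat}. Since $J(k_0)/J(k_0+st)=e^{\xi t+t^2/2}$, we obtain $H_+(t)\ge\underline H(t)+O(|t|^3)$, with equality $H_+(0)=\underline H(0)$, where
\[
\underline H(t)=\frac1s\int_0^\infty\Lambda_+(x)\,e^{(\xi+t)x/s-x^2/(2s^2)}\,dx
+\frac1{J(k_0)}\int_0^\infty e^{-r(y)t+t^2/2}\,\nu_+(y)D(k_0-y)\,dy
\]
and $r(y)=s\ell(y)-\xi\ge-\xi$.

The function $\underline H$ is smooth. Set $w^+=(w_1^+,w_2^+)=(\underline H'(0),\underline H''(0))$. The first two derivatives of the first integral are positive. In the second integral, the derivatives of $e^{-rt+t^2/2}$ at $0$ are $-r$ and $r^2+1$. Since $D\ge0$, Lemma \ref{mills} gives
\begin{equation}\label{wplus}
w_2^+>0,\qquad w_2^++c(\xi)w_1^+>0 .
\end{equation}

\medskip\noindent\textbf{2. The effect of the negative jumps.}
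The dual variable $X^*$ satisfies the hypotheses with $(b,a)$ and $-k_0$. We have $\Lambda_+^*(x)=e^{-x}\Lambda_-(-x)$ and $J^*(k)=e^{-k}J(-k)$, hence $H_+^*(t)=H_-(-t)$. Step 1 thus provides a vector $w^-$ with
\begin{equation}\label{wminus}
w_2^->0,\qquad w_2^--c(\eta)w_1^->0,
\end{equation}
and, for both signs,
\begin{equation}\label{lower}
H_\pm(t)\ge H_\pm(0)+w_1^\pm t+\tfrac12w_2^\pm t^2+O(|t|^3).
\end{equation}
In case (F), $H_-$ is also continuous near $0$.

\medskip\noindent\textbf{3. Choice of the perturbation.}
The first two derivatives at $t=0$ of $R(\xi+t)$ and of $R(\eta-t)$ form the vectors $e_a=|R'(\xi)|\,(-1,c(\xi))$ and $e_b=|R'(\eta)|\,(1,c(\eta))$. They generate the open cone
\[
\mathcal C=\{\alpha e_a+\beta e_b:\alpha,\beta>0\}=\{w:w_2+c(\xi)w_1>0,\ w_2-c(\eta)w_1>0\}.
\]
Some convex combination $w=\omega_+w^++\omega_-w^-$ belongs to $\mathcal C$. Indeed, by \eqref{wplus} and \eqref{wminus}, we can take $w=w^+$ if $w_1^+\le0$, and $w=w^-$ if $w_1^-\ge0$. In the remaining case, we take the combination for which $w_1=0$.

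Since $\mathcal C$ is open, there are $\alpha,\beta,\varkappa>0$ such that $w=\alpha e_a+\beta e_b+(0,4\varkappa)$. By \eqref{lower}, the function
\[
Q(t)=\omega_+H_+(t)+\omega_-H_-(t)-\alpha R(\xi+t)-\beta R(\eta-t)
\]
satisfies
\begin{equation}\label{Q}
Q(t)\ge Q(0)+\varkappa t^2\qquad\text{for small }|t| .
\end{equation}
Let $f_\delta(t)=\Sigma^\tau_{a',b'}(k_0+st)$, where $\tau_\pm=1-\delta\omega_\pm$, $a'=ae^{\alpha\delta}$ and $b'=be^{\beta\delta}$. It remains to show that $f_\delta$ is not quasi-convex for some small $\delta>0$.

\medskip\noindent\textbf{4. Conclusion in case (R).}
The function $f_\delta(t)$ is smooth in $(\delta,t)$. By \eqref{greeks}, Lemma \ref{variation} and \eqref{flat}, its derivative in $\delta$ at $\delta=0$ is $-Q(t)+O(t^4)$. Taylor's formula in $\delta$ and \eqref{Q} give
\[
f_\delta(t)-f_\delta(0)\le C t^4-\varkappa\delta t^2+C\delta^2|t| .
\]
At $t=\pm\delta^{3/4}$, the right-hand side equals $C\delta^3-\varkappa\delta^{5/2}+C\delta^{11/4}$, which is negative for small $\delta$.

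\medskip\noindent\textbf{5. Conclusion in case (F).}
Along some sequence $\delta_n\downarrow0$, the convergence in Lemma \ref{variation} holds almost everywhere. By \eqref{greeks}, for almost every small $t$,
\[
f_{\delta_n}(t)=s-\delta_nQ(t)+o(\delta_n).
\]
Since $Q$ is continuous and satisfies \eqref{Q}, we can choose three such points $t_1<t_2<t_3$ with $Q(t_2)<\min(Q(t_1),Q(t_3))$. Then $f_{\delta_n}(t_2)>\max(f_{\delta_n}(t_1),f_{\delta_n}(t_3))$ for large $n$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first prove that all the functions $\Sigma_{a,b}$ are quasi-convex when $X$ is regular. We then remove the regularity assumption and prove strict monotonicity.

\subsubsection{Case of a regular law}

\begin{proposition}\label{regular}
If $X$ is regular, then $\Sigma_{a,b}$ is quasi-convex for all $a,b>1$.
\end{proposition}

\begin{proof}
By \eqref{criterion}, it suffices to prove that $\Xi_\varepsilon>1$ on $[0,1]^2\times\R$ for every $\varepsilon>0$. Suppose that this fails for some $\varepsilon$. By Lemma \ref{compact}, we can choose a point $(\tau,k_0)$ of the set $\{\Xi_\varepsilon\le1\}$ at which $\tau_++\tau_-$ is minimal. By Lemma \ref{axis}, $X^\tau$ has jumps of both signs.

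If $\tau'_++\tau'_-<\tau_++\tau_-$, then $\Xi_\varepsilon(\tau',\cdot)>1$, and so
\begin{equation}\label{before}
\Sigma^{\tau'}_{a',b'}\text{ is quasi-convex for all }a',b'\ge1+\varepsilon .
\end{equation}
Letting $\tau'\to\tau$, we see that $\Xi_\varepsilon(\tau,k_0)=1$ and that \eqref{before} also holds for $\tau'=\tau$.

Let $(a,b)$ be the pair \eqref{curve} associated with $X^\tau$, $k_0$ and $j=j_\varepsilon$. Then $a,b\ge1+\varepsilon$. By Lemma \ref{critical}, the first two derivatives of $\Sigma^\tau_{a,b}$ vanish at $k_0$, and by Lemma \ref{touch}, $k_0$ is a global minimum. We can thus apply Proposition \ref{deform}, case (R), to $X^\tau$. It provides $a'>a$, $b'>b$ and $\tau'$ with $\tau'_++\tau'_-<\tau_++\tau_-$ for which $\Sigma^{\tau'}_{a',b'}$ is not quasi-convex. This contradicts \eqref{before}.
\end{proof}

\subsubsection{General case}

Let $X$ satisfy $\HH$, and approximate it weakly by regular variables. The functions $u$ converge pointwise, since $\min(1,e^{x-k})$ is bounded and continuous in $x$. Proposition \ref{regular} and continuity in $(a,b)$ give
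\begin{equation}\label{qc}
\text{under $\HH$, }\ \Sigma_{a,b}\text{ is quasi-convex for all }a,b\ge1 .
\end{equation}

\begin{proof}[Proof of (iii)]
By Lemma \ref{wings}, $I=\R$ and $\Sigma$ is unbounded in both directions. Being continuous and quasi-convex, it attains its minimum at some $k^*$, and it is monotone on each side of $k^*$. Suppose that it is constant on an open interval, and let $k_0$ belong to this interval. Then $u$ is smooth near $k_0$, so $k_0$ is a global minimum by \eqref{qc} and Lemma \ref{touch}. Proposition \ref{deform}, case (F), now contradicts \eqref{qc} for one of the variables $X^\tau$. The monotonicity is therefore strict.
\end{proof}

\begin{proof}[Proof of (i) and (ii)]
By duality, we only consider (i). By Lemma \ref{ehrhard}, $F$ is continuous on $I$, so $\Sigma$ is of class $C^1$ on $I$ and \eqref{slope} holds. Suppose that $\Sigma'(k)=0$ for some $k\in I$. Set $s=\Sigma(k)$ and $\zeta=\Phi^{-1}(F(k))$. For $t>0$, let $G_t=k+t(Z-\zeta)$, where $Z$ is standard normal.

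By \eqref{slope}, $\xi=\zeta$, so $G_s$ is the Black--Scholes log-price with variance $s^2$. Thus $\E e^{G_s}=1$, and $X$ and $G_s$ give the same call and put prices at the strike $e^k$. By Lemma \ref{ehrhard}, $X$ is stochastically smaller than $G_{s'}$ for some $s'>0$. Hence
\[
\E(e^{G_s}-e^k)_+\le\E(e^{G_{s'}}-e^k)_+,\qquad \E(e^k-e^{G_s})_+\ge\E(e^k-e^{G_{s'}})_+ .
\]
The call and put prices of $G_t$ are both strictly increasing in $t$, so $s=s'$. Then $X$ is stochastically smaller than $G_s$, while $\E e^X=\E e^{G_s}$. This forces $X$ to be Gaussian, which contradicts $\nu_-\not\equiv0$.

Hence $\Sigma$ is strictly monotone on $I$. It is decreasing, because it is unbounded at $-\infty$ by Lemma \ref{wings}.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}

Let $\nu^0(y)=(n+4-y)_+^{n+1}\mathbf 1_{\{y>0\}}$, and let $X_t$ be given by \eqref{LK} with $v=0$ and $\nu=t\nu^0$. Its law has a continuous positive density near $k=1$. As $t\to0$,
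\[
\frac{p(1)}{A(1)}\longrightarrow\frac{\nu^0(1)}{\int_1^\infty\nu^0(y)\,dy}=\frac{n+2}{n+3},\qquad\frac{p(1)}{B(1)}\longrightarrow0 .
\]
Fix $t$ so small that the sum of these two ratios is less than $1$. By \eqref{Theta} and Lemma \ref{mills}, $\Theta(1,j)<1$ for every $j$. Taking $j$ large in Lemma \ref{critical}, we find $a,b>1$ such that the function $\Sigma_{a,b}$ of $X_t$ has a strict local maximum at $1$.

We now realize $a$ and $b$ by large jumps. For $i\ge1$, let $Y_i$ be independent of $X_t$ and given by \eqref{LK}, with $v=0$ and
\[
\nu_-(y)=\frac{\log a}{i}\,e^{-y/i},\qquad\nu_+(y)=\frac{\log b}{i}\,e^{-(1+1/i)y}.
\]
As $i\to\infty$, the intensity of the positive jumps tends to $0$. The negative jumps have intensity $\log a$ and their sizes tend to infinity. The drift $-\int(e^y-1)\nu(y)\,dy$ tends to $\log(a/b)$. Hence $Y_i$ converges in law, in $[-\infty,\infty)$, to a variable equal to $\log(a/b)$ with probability $1/a$ and to $-\infty$ otherwise.

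It follows that $\E\min(1,e^{X_t+Y_i-k})\to a^{-1}u(k+\log(b/a))$, where $u$ is associated with $X_t$. Since $U(k+\log(b/a);a,b,s)=aU(k;1,1,s)$, the smile of $X_t+Y_i$ converges pointwise to $\Sigma_{a,b}(\cdot+\log(b/a))$. For large $i$, this smile is therefore not quasi-convex. It is also unbounded in both directions by Lemma \ref{wings}, so it crosses some level at least four times. The L\'evy density of $X_t+Y_i$ has the required monotonicity. \qed

\section{Connection with affine stochastic volatility models}

In order to check Assumption $\HH$ for the model \eqref{VH}, we do not compute the L\'evy measure. We show instead that $z^{-1}\log\E e^{zX}$ extends to a Pick function, that is, to a holomorphic function on $\{\Im z>0\}$ with nonnegative imaginary part. For the classical Heston model, a related decomposition of the log-price into non-central chi-square variables was obtained in \cite{BFU} from the explicit characteristic function.

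\subsection{Pick functions and L\'evy densities}

The link between Pick functions and completely monotone jumps is due to Rogers \cite{Ro}; see also \cite[Section 3]{Kw}. We prove the version which suits our normalization.

\begin{lemma}\label{pick}
Let $\E e^X=1$, and let $\NN$ be a Pick function such that $\E e^{zX}=e^{z\NN(z)}$ for $0<\Re z<1$ and $\Im z>0$. Then $X$ satisfies $\HH$, and $\nu_\pm$ are completely monotone. If, in addition, $\NN(iy)$ is bounded for $y\ge1$ and $\liminf_{y\to\infty}\Im\NN(iy)>0$, then $\nu_+\not\equiv0$ and $\nu_-\not\equiv0$.
\end{lemma}

\begin{proof}
We use the Nevanlinna representation
\[
\NN(z)=c_0+c_1z+\int_\R\Big(\frac1{w-z}-\frac w{1+w^2}\Big)m(dw),
\]
where $c_0\in\R$, $c_1\ge0$, and $m$ is a nonnegative measure with $\int(1+w^2)^{-1}m(dw)<\infty$.

Let $\Psi$ be the holomorphic logarithm of $\E e^{zX}$ near the interval $(0,1)$ which is real on this interval. Just above the interval, $z\NN(z)=\Psi(z)+2\pi il$ for an integer $l$. By Stieltjes inversion, $m(dw)=2l\,dw/w$ on $(0,1)$. Since $m$ is locally finite, $l=0$. Thus $m$ does not charge $(0,1)$, and $\Psi(x)=x\NN(x)$ for $x\in(0,1)$.

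Since $\Psi(0+)=0$, we have $m(\{0\})=0$. For $x,x'\in(0,1)$,
\[
\NN(x')-\NN(x)=(x'-x)\Big(c_1+\int\frac{m(dw)}{(w-x)(w-x')}\Big).
\]
We let $x'\uparrow1$ and use $\Psi(1-)=0$. This gives $m(\{1\})=0$ and
\[
\Psi(x)=x(x-1)\Big(c_1+\int\frac{m(dw)}{(w-x)(w-1)}\Big),\qquad0<x<1 .
\]
By Tonelli's theorem, this is \eqref{LK} with $v=2c_1$ and
\[
\nu_+(y)=\int_{(1,\infty)}we^{-wy}\,m(dw),\qquad\nu_-(y)=\int_{(-\infty,0)}|w|e^{-|w|y}\,m(dw).
\]
Finiteness at $x=1/2$ means that $\int(e^{y/2}-1)^2\nu(y)\,dy<\infty$. Hence $\nu$ is a L\'evy density with $\int_1^\infty e^y\nu(y)\,dy<\infty$. The first assertion follows, because the moment generating function on $(0,1)$ determines the law.

Assume now that $\NN(iy)$ is bounded for $y\ge1$, so that $c_1=0$. Suppose that $m$ is carried by one of the two half-lines. By monotone convergence, the boundedness of
\[
\Re\NN(iy)=c_0-\int w\Big(\frac1{1+w^2}-\frac1{y^2+w^2}\Big)m(dw)
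\]
implies $\int(1+|w|)^{-1}m(dw)<\infty$. Then $\Im\NN(iy)=\int y(y^2+w^2)^{-1}m(dw)\to0$ by dominated convergence. This proves the second assertion.
\end{proof}

\subsection{The Riccati--Volterra equation}

In the rest of the paper, $*$ denotes convolution on $[0,\infty)$. Since $K$ is nonnegative and nonincreasing, Assumption $\HH^K$ also gives $\int_0^T(K(t)-K(t+h))^2dt\le\int_0^hK(t)^2dt=O(h^\varsigma)$. Therefore \cite[Theorem 7.1 and Example 3.7]{ALP} apply. The system \eqref{VH} has a continuous weak solution with $V\ge0$, which is unique in law, and $S$ is a martingale. For $0\le\Re z\le1$, the equation
\begin{equation}\label{riccati}
\psi=K*f(z,\psi),\qquad f(z,\psi)=\frac{z^2-z}2+(\rho\sigma z-\kappa)\psi+\frac{\sigma^2}2\psi^2,
\end{equation}
has a unique solution in $L^2_{\rm loc}([0,\infty))$, and
\begin{equation}\label{affine}
\E e^{zX}=\exp\Big(\kappa\theta\int_0^T\psi(t)\,dt+V_0\int_0^Tf(z,\psi(t))\,dt\Big).
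\end{equation}

We also use two facts on completely monotone kernels, from \cite[Theorems 5.3.1 and 5.5.4]{GLS}. First, for $\lambda>0$, the resolvent $r_\lambda$ defined by $r_\lambda+\lambda K*r_\lambda=\lambda K$ is nonnegative, and $\int_0^\infty r_\lambda(t)\,dt\le1$. Second, there is a nonnegative locally finite measure $L$ on $[0,\infty)$ with $L*K=1$.

The substitution $\psi=zN$ turns \eqref{riccati} into
\begin{equation}\label{N}
N=K*h(z,N),\qquad h(z,N)=-\frac12-\kappa N+\frac z2\big(1+2\rho\sigma N+\sigma^2N^2\big).
\end{equation}

\begin{proposition}\label{disc}
For $\Im z>0$, equation \eqref{N} has a unique continuous solution $N(\cdot,z)$ on $[0,\infty)$. It is holomorphic in $z$, locally uniformly in $t$. Moreover, for every $\epsilon>0$ there is $M>0$ such that $N$ takes its values in the disc $\Delta=\{N:|N-iM|\le M\}$ whenever $\Im z\ge\epsilon(1+|z|)$.
\end{proposition}

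\begin{proof}
Uniqueness holds because $h$ is locally Lipschitz in $N$. Let $\Im z\ge\epsilon(1+|z|)$. We first show that, for large $M$, the vector field $h(z,\cdot)$ points strictly inward along $\partial\Delta$.

At $N=0$, this holds because $\Im h=\Im z/2>0$. At the other points, we use the conformal coordinate $Z=-1/N$. It maps $\Delta\setminus\{0\}$ onto $\{\Im Z\ge1/(2M)\}$, and it transforms the field into
\[
\frac{h(z,N)}{N^2}=-\frac{Z^2}2+\kappa Z+\frac z2\big(Z^2-2\rho\sigma Z+\sigma^2\big).
\]
At $Z=x+i/(2M)$, with $x\in\R$ and $M\ge1$, the imaginary part of this expression is
\[
\frac{\Im z}2\big(x^2-2\rho\sigma x+\sigma^2\big)+O\Big(\frac{(1+|z|)(1+|x|)}M\Big).
\]
Since $|\rho|<1$, the quadratic polynomial is bounded below by a positive multiple of $1+x^2$. The imaginary part is thus positive for all $x$, provided $M$ is large enough in terms of $\epsilon,\kappa,\sigma,\rho$. We fix such an $M$.

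Now let $z$ range over a compact subset of $\{\Im z\ge\epsilon(1+|z|)\}$. By compactness, for large $\lambda$ the polynomial $\mathcal T_z(N)=N+h(z,N)/\lambda$ maps $\partial\Delta$ into $\Delta$, for all these $z$. By the maximum modulus principle, it maps $\Delta$ into $\Delta$. Equation \eqref{N} can be written as $N+\lambda K*N=\lambda K*\mathcal T_z(N)$, which is equivalent to
\[
N=r_\lambda*\mathcal T_z(N).
\]
The disc $\Delta$ is convex and contains $0$, while $r_\lambda\ge0$ has integral at most $1$. Hence, for any $T>0$, the right-hand side maps $C([0,T];\Delta)$ into itself. It is a contraction for the norm $\sup_{t\le T}e^{-\omega t}|N(t)|$ when $\omega$ is large, uniformly in $z$. The Picard iterates started from $0$ are polynomials in $z$, and they converge uniformly in $(t,z)$. Their limit has all the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{heston}}

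Convolving \eqref{N} with $L$, we obtain
\begin{equation}\label{LN}
\int_0^Th(z,N(t,z))\,dt=\int_{[0,T]}N(T-t,z)\,L(dt).
\end{equation}
By Proposition \ref{disc}, $\Im N\ge0$. Since $L$ is nonnegative,
\[
\NN(z)=\kappa\theta\int_0^TN(t,z)\,dt+V_0\int_{[0,T]}N(T-t,z)\,L(dt)
\]
is a Pick function. For $0<\Re z<1$ and $\Im z>0$, uniqueness in \eqref{riccati} gives $\psi=zN$, and \eqref{affine} becomes $\E e^{zX}=e^{z\NN(z)}$. By Lemma \ref{pick}, $X$ satisfies $\HH$.

It remains to prove that there are jumps of both signs. Proposition \ref{disc}, with $\epsilon=1/2$, shows that $N(t,iy)$ stays in a fixed disc $\Delta$ for $y\ge1$. In particular, $\NN(iy)$ and the right-hand side of \eqref{LN} are bounded. By the definition of $h$,
\[
\int_0^T\big(1+2\rho\sigma N(t,iy)+\sigma^2N(t,iy)^2\big)\,dt=O(1/y).
\]
The real part of the integrand is at least $1-\rho^2-\sigma^2(\Im N)^2$, and $(\Im N)^2\le2M\Im N$ on $\Delta$. Consequently,
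\[
\liminf_{y\to\infty}\Im\NN(iy)\ge\kappa\theta\liminf_{y\to\infty}\int_0^T\Im N(t,iy)\,dt\ge\frac{\kappa\theta(1-\rho^2)T}{2M\sigma^2}>0 .
\]
Lemma \ref{pick} gives $\nu_+\not\equiv0$ and $\nu_-\not\equiv0$, and Theorem \ref{main}(iii) concludes the proof. \qed

\begin{remark}
Theorem \ref{main} also applies to the Stein--Stein model and to its Volterra extensions, whenever the price is a martingale. In these models the volatility is an affine functional of a Brownian motion, so $X$ belongs to the sum of the Wiener chaoses of order at most two. It can therefore be written as a Gaussian variable plus an independent series $\sum_l(\lambda_l(Z_l^2-1)+b_lZ_l)$, where $\lambda_l\ne0$ and the $Z_l$ are independent standard normal variables. Each term is an affine image of a non-central chi-square variable, with L\'evy density
\[
\Big(\frac1{2|y|}+\frac{b_l^2}{16|\lambda_l|^3}\Big)e^{-y/(2\lambda_l)}\,\mathbf 1_{\{\lambda_ly>0\}} .
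\]
The sum of these densities is log-convex on each half-line on which it does not vanish, so Assumption $\HH$ holds.
\end{remark}

\end{document}
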